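\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\aq}{/\!\!/}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

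\title[$K$-Theory of Character Varieties]{Bad Primes and $K$-Theory of Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X_r(G)$ be the character variety of a free group of rank $r$ in a connected reductive complex group $G$. We prove that the complex $K$-theory of this singular space has no $p$-torsion when $p$ is good for $G$ and does not divide the order of the fundamental group of the derived subgroup. In particular it is torsion-free for $\SL_n(\C)$ and $\GL_n(\C)$, although the integral homology in general is not. For every simple, simply connected $G$ we give an explicit $\Z$-basis of the orbifold $K$-theory. For $\SL_n(\C)$ this determines the $K$-theory ring for all $n$ and $r$. The main tool is a spectral sequence, indexed by the faces of a Weyl chamber, that applies to every finitely generated group.
\end{abstract}

\maketitle
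\tableofcontents

\section{Introduction}

Let $\F_r$ be a free group of rank $r\geqs 1$, and let $G$ be a connected reductive complex group with derived subgroup $DG$. The \emph{character variety} $\X_r(G)=\hom(\F_r,G)\aq G$ is the affine quotient of $G^r$ by conjugation. It is almost always singular. Its fundamental group was found in \cite{BL}, and its second homotopy group for the general and special linear groups in \cite{FLR}. Gu\'erin, Lawton and Ramras \cite{GLR} located the singularities, and computed the homotopy groups of the smooth locus in a range growing with $r$. For the whole space in all degrees, there are Baird's rational Betti numbers for $\SL_2(\C)$ \cite{Ba}, the $E$-polynomials in type $A$ \cite{MR,FNZ}, and a few small cases which are homotopy spheres \cite{FL}. In this paper we compute a cohomology theory of the whole singular space with integer coefficients.

The theory is complex $K$-theory, written $\KU^*$. Hodgkin \cite{Ho1} proved that the $K$-theory of a simply connected compact Lie group is torsion-free, although its homology often is not. We prove an analogue for character varieties (Theorem \ref{main}):
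\begin{quote}
\emph{If the prime $p$ is good for $G$ and does not divide $|\pi_1(DG)|$, then $\KU^*(\X_r(G))$ has no $p$-torsion.}
\end{quote}
There is no condition on $r$, and $p$ may divide the order of the Weyl group. Every prime qualifies exactly when $DG$ is a product of special linear groups. By \cite[Section 8]{GLR}, these are the \emph{CI groups}: those in which every irreducible subgroup has only central elements in its centralizer. So the character varieties of CI groups have torsion-free $K$-theory. By contrast, the homology of $\X_r(\SL_n(\C))$ contains a copy of $\Z/n$ as soon as $(r-1)(n-1)\geqs 3$ (Proposition \ref{homology}).

The other groups have \emph{bad} representations, which are irreducible but have a non-central centralizer. These are orbifold points, and it is natural to keep track of their finite stabilizers. Doing so gives an orbifold $K$-theory (Definition \ref{orb-def}), which we compute at all primes. Let $G$ be simple and simply connected, with simple roots $\alpha_1,\dots,\alpha_\ell$. Theorem \ref{basis} says that the orbifold $K$-theory is free abelian. A basis consists of $1$ and one class for each weight $\nu=\sum c_k\alpha_k$ and each tuple of subsets $S_1,\dots,S_\ell\subset\{1,\dots,r\}$ such that
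$$c_k>0\quad\text{and}\quad |S_k|>\langle\nu,\alpha_k^\vee\rangle\qquad\text{for all }k.$$
For $\SL_n(\C)$, the classes with $\nu$ in the root lattice, together with $1$, form a basis of the ordinary $K$-theory, and all products of reduced classes vanish (Theorem \ref{sln}).

We work with a maximal compact subgroup $K$. The $K$-theory of an orbit space $Y/K$ is that of the ideal in $C(Y)\rtimes K$ on which the stabilizers act trivially; see Echterhoff--Emerson \cite{EE}. This ideal is hard to use directly, since it depends on every orbit type. We enlarge $Y$ by adjoining to each point a convex body in the Lie algebra of its stabilizer, and we replace the condition on stabilizers by one linear inequality on weights (Theorem \ref{model}). The resulting algebra is filtered by the faces of a Weyl chamber. This gives a spectral sequence, for the character variety of any finitely generated group, whose input is equivariant $K$-theory for Levi subgroups (Theorem \ref{ss}). For free groups that input is known from Brylinski--Zhang \cite{BZ}, and we compute the $E_2$-page over $\Z$.

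Several ingredients have precedents. Bounding weights along one-parameter subgroups is the mechanism of Teleman's quantization theorem \cite{Te} and of the windows of \cite{HL,SV}. Filtering a $C^*$-algebra by highest weights is in the spirit of \cite{Hi}. Orbit spaces of tori acting linearly on spheres were treated by Hughes--Swartz \cite{HS}.

We do not determine whether ordinary $K$-theory has torsion at the excluded primes, and we do not compute the integral homology.

\section{Preliminaries}

All $K$-groups are $\Z/2$-graded. To keep the letter $K$ for a compact group, we write $\KU_*(A)$ for the $K$-theory of a $C^*$-algebra $A$.

\subsection{Character Varieties}
Let $K\subset G$ be a maximal compact subgroup. By \cite{FL}, the inclusion of $\X_r(K):=K^r/K$ in $\X_r(G)$ is a homotopy equivalence, so we work with $\X_r(K)$. The compact $K$-manifold $K^r$ is a finite $K$-CW complex \cite{Il}.

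\subsection{Roots and Levi Subgroups}
{\it Except in Theorem \ref{main}, $K$ is simple and simply connected.} Let $Z$ be its center and $T$ a maximal torus, of dimension $\ell$. Weights are real linear forms on $\mathfrak t$, so $\xi\in\mathfrak t$ acts on a vector of weight $\nu$ by $i\nu(\xi)$. Let $\Lambda$ be the weight lattice, $\alpha_k$ the simple roots and $\varpi_k$ the fundamental weights. For $\nu\in\Lambda$ we write
$$\nu=\sum_k a_k(\nu)\varpi_k=\sum_k c_k(\nu)\alpha_k,\qquad \hgt(\nu)=\sum_kc_k(\nu).$$
Thus $a_k(\nu)=\langle\nu,\alpha_k^\vee\rangle\in\Z$ and $c_k(\nu)\in |Z|^{-1}\Z$.

Let $\sum m_k\alpha_k$ be the highest root. A prime is \emph{bad} if it divides some $m_k$, and \emph{good} otherwise. Type $A$ has no bad primes, the other classical types have only $2$, the type $E_8$ has $2,3,5$, and the remaining types have $2,3$. A prime is good for a reductive group if it is good for each simple factor.

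For $I\subset\{1,\dots,\ell\}$, let $L_I\supset T$ be the Levi subgroup of $K$ with simple roots $\alpha_k$, $k\in I$. Let $Z_I$ be the identity component of its center. The derived group of $L_I$ is simply connected, so $\pi_1(L_I)$ is torsion-free.

Fix an invariant inner product on $\mathfrak k$, and let
$$D=\{\xi\in\mathfrak k\ |\ \|\mathrm{ad}\,\xi\|\leqs 1\}$$
be the unit ball for the operator norm. It is convex and invariant, and it meets $\mathfrak t$ in a polytope. It meets the dominant chamber in the simplex $\Delta$ with vertices $0,v_1,\dots,v_\ell$, where $\nu(v_k)=c_k(\nu)/m_k$. We call the face opposite to $0$ the \emph{far face}. The simplex $\Delta$ is the disjoint union of the sets
$$\Delta_I=\Big\{\sum_{k\notin I}t_kv_k\ \Big|\ t_k>0,\ \sum t_k\leqs 1\Big\}.$$
The set $\Delta_I$ spans the Lie algebra of $Z_I$, and each of its points has centralizer $L_I$.

\subsection{Isotropy Representations}
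A general reference for this subsection is \cite{EE}. Let $\KK$ be the algebra of compact operators on $L^2(K)$, on which $K$ acts by conjugation through the regular representation. For a closed subgroup $H\subset K$ and a compact metrizable $H$-space $Y$, put
$$A_H(Y)=C(Y,\KK)^H=A_K(K\times_HY).$$
This algebra is stably isomorphic to $C(Y)\rtimes H$, so $\KU_*(A_H(Y))=\KU_H^*(Y)$ by the Green--Julg theorem \cite{Ju}. Pullbacks and restrictions to subgroups are induced by the evident homomorphisms.

The value at $y$ of an element of $A_H(Y)$ lies in $\KK^{H_y}=\bigoplus_V\KK_V$. Here $V$ runs over the irreducible representations of the stabilizer $H_y$, and $\KK_V\neq0$ is the algebra of compact operators on the multiplicity space of $V$.

Call an $H$-invariant set $\Omega$ of pairs $(y,V)$ \emph{admissible} if it has the following property. Whenever $(y,V)\in\Omega$ and $y'$ is close enough to $y$ in a slice at $y$, every constituent $V'$ of $V|_{H_{y'}}$ satisfies $(y',V')\in\Omega$. Let $A_H(Y,\Omega)$ be the ideal of functions whose $\KK_V$-component at $y$ vanishes for all $(y,V)\notin\Omega$.

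If $(y,V)\in\Omega$, then every element of $\KK_V$ is the value at $y$ of a function in this ideal: extend it as a constant along a slice and multiply by a cutoff function. Using partitions of unity, we draw two consequences. Restriction to a closed invariant subset $Y'$ maps $A_H(Y,\Omega)$ onto $A_H(Y',\Omega)$. And an increasing union of admissible sets corresponds to the closure of the union of their ideals.

The pairs with $V$ trivial form an admissible set. Its ideal has $C(Y/H)$ as a full corner, cut out by the projection onto the constants in $L^2(K)$ when $H=K$. So for $H=K$ its $K$-theory is $\KU^*(Y/K)$. We use a slightly larger ideal.

\begin{defn}\label{orb-def}
Let $\Omega^\orb$ be the admissible set of pairs $(y,V)$ such that the identity component $K_y^0$ acts trivially on $V$. The {\bf orbifold $K$-theory} of a compact metrizable $K$-space $Y$ is
$$\KU^*_\orb(Y)=\KU_*(A_K(Y,\Omega^\orb)).$$
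\end{defn}

This is contravariant for equivariant maps, and there are natural maps
$$\KU^*(Y/K)\longrightarrow\KU^*_\orb(Y)\longrightarrow\KU^*_K(Y).$$
If all stabilizers are finite, the second map is the identity, and we recover the usual $K$-theory of the orbifold $Y/K$. If $Z$ acts trivially on $Y$, then $A_K(Y)$ is a direct sum over the characters $\theta$ of $Z$. We write $\KU^*_\orb(Y)_\theta$ for the corresponding summands.

\begin{lem}\label{connected}
If $Z$ acts trivially on $Y$ and every $K_y/Z$ is connected, then the map $\KU^*(Y/K)\to\KU^*_\orb(Y)_1$ is an isomorphism.
\end{lem}
\begin{proof}
We have $K_y=Z\cdot K_y^0$, so a representation that is trivial on $Z$ and on $K_y^0$ is trivial.
\end{proof}

\subsection{A Fiberwise Criterion}
The next lemma is well known; compare \cite{Da}.

\begin{lem}\label{fiberwise}
Let $B$ be a compact subset of a Euclidean space. If a $C(B)$-linear homomorphism of $C(B)$-algebras induces an isomorphism on the $K$-theory of every fiber, then it induces an isomorphism on $K$-theory.
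\end{lem}
\begin{proof}
Passing to the mapping cone, we must show that a $C([0,1]^m)$-algebra $M$ has zero $K$-theory if all its fibers do. By induction on $m$, using the first coordinate, we may assume $m=1$. Suppose $x\in\KU_*(M)$ is non-zero. The fiber at $1/2$ has zero $K$-theory, so by Mayer--Vietoris $x$ has non-zero restriction to one half of the interval. Repeating this, we get nested intervals, shrinking to a point $t$, on each of which $x$ is non-zero. The fiber $M_t$ is the direct limit of the restrictions to these intervals. So $x$ is non-zero in $\KU_*(M_t)$, a contradiction.
\end{proof}

\section{From Stabilizers to Weights}

Let $Y$ be a compact invariant subset of a finite-dimensional real representation of $K$. Then $Y$ has finitely many orbit types, and $Y/K$ embeds in a Euclidean space. Consider the compact $K$-space
$$\wt Y=\{(y,\xi)\in Y\times D\ |\ \xi\in\mathrm{Lie}(K_y)\}.$$
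The one-parameter subgroup generated by $\xi$ is central in the stabilizer of $(y,\xi)$. So $\xi$ acts on an irreducible representation $V$ of this stabilizer by a scalar $i\langle V,\xi\rangle$. For $\epsilon>0$ put
$$\Omega_\epsilon=\{((y,\xi),V)\ |\ \langle V,\xi\rangle<\epsilon\},\qquad J(Y)=A_K(\wt Y,\Omega_\epsilon).$$
The set $\Omega_\epsilon$ is admissible. Indeed, if $(y',\xi')$ is near $(y,\xi)$ in a slice, then $\xi'$ lies in the Lie algebra of the stabilizer of $(y,\xi)$, and its eigenvalues on $V$ are near those of $\xi$. Pullback along $\wt Y\to Y$ maps $A_K(Y,\Omega^\orb)$ into $J(Y)$.

\begin{thm}\label{model}
For all small $\epsilon>0$, the map $\KU^*_\orb(Y)\to\KU_*(J(Y))$ is an isomorphism.
\end{thm}

The reason is visible when the stabilizer is a circle. Then $\xi$ ranges over a closed interval. The trivial character is allowed on the whole interval. Any other character is allowed on a half-open interval, which has zero $K$-theory. The following proposition is the general form of this observation.

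\begin{prop}\label{fiber}
Let $H\subset K$ be a closed subgroup with maximal torus $T_H$. Suppose that every non-zero weight of $T_H$ takes a value $\geqs\epsilon$ on $D\cap\mathfrak t_H$. Then the natural map
$$R(\pi_0H)\longrightarrow \KU_*(A_H(D\cap\mathfrak h,\Omega_\epsilon))$$
is an isomorphism, where $R(\pi_0H)$ is placed in even degree.
\end{prop}

\begin{proof}
\emph{Step 1: a fundamental domain.}
Choose a closed dominant chamber $C\subset\mathfrak t_H$ for $H^0$. Let $N$ be the subgroup of $H$ preserving $T_H$ and $C$, so that $\Pi=N/T_H$ is identified with $\pi_0H$. The convex polytope $P=C\cap D$ is $\Pi$-invariant, and $(D\cap\mathfrak h)/H=P/\Pi$.

For $\xi\in P$, the centralizer $H_\xi$ has maximal torus $T_H$. Its simple roots are the simple roots of $H$ that vanish on $\xi$. An element of $H_\xi$ that preserves $T_H$ and these simple roots also preserves $C$. So the group of such elements is $N_\xi=N\cap H_\xi$, and $H_\xi=H_\xi^0N_\xi$.

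We use the theorem of the highest weight for disconnected compact groups \cite[Section 4.13]{DK}. It says that sending $V$ to its space $V^{top}$ of highest weight vectors is a bijection from the irreducible representations of $H_\xi$ to the irreducible representations of $N_\xi$ whose weights are dominant for $H_\xi^0$. Put $h(w)=\sum_{\beta}\langle w,\beta^\vee\rangle$, summed over the positive roots of $H$. This function is $N$-invariant and is positive on positive roots. Hence $V^{top}$ is exactly the sum of the weight spaces of $V$ on which $h$ is largest. We call this largest value $h(V)$.

\emph{Step 2: a cochain complex.}
For $m\geqs0$, let $\Omega^m\subset\Omega_\epsilon$ consist of the pairs $(\xi,V)$ such that all weights of $V$ have norm at most $m$. These sets are admissible and exhaust $\Omega_\epsilon$. By continuity of $K$-theory it suffices to prove the statement for each $\Omega^m$. Now only finitely many weights $w$ are involved.

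Triangulate $P$ invariantly under $\Pi$, so that its intersections with the walls of $C$ and with the half-spaces $\{w\geqs\epsilon\}$, $|w|\leqs m$, are subcomplexes. After subdividing, an element of $\Pi$ that preserves a simplex fixes it pointwise. On an open simplex $\sigma$, the groups $H_\xi$ and $N_\xi$ and the set of allowed representations are then constant. Call them $H_\sigma$, $N_\sigma$ and $\Omega_\sigma$.

Filter $A_H(D\cap\mathfrak h,\Omega^m)$ by the skeleta of $P$. The $E_1$-page is the complex $\mathcal C$ of $N$-equivariant cochains that assign to $\sigma$ an element of $\Z\Omega_\sigma\subset R(H_\sigma)$. It injects into the $E_1$-page of Segal's spectral sequence \cite{Se} for $\KU_H^*(D\cap\mathfrak h)$. So its differential is the alternating sum of restriction maps. It suffices to show that the cohomology of $\mathcal C$ is $R(\Pi)$, concentrated in degree $0$ and given by the constant cocycles.

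\emph{Step 3: leading terms.}
Let $\sigma$ be a face of $\tau$, and let $V\in\Omega_\sigma$. The constituents $V'$ of $V|_{H_\tau}$ satisfy $h(V')\leqs h(V)$. Those with equality correspond to the constituents of $V^{top}|_{N_\tau}$. So $\mathcal C$ has a finite filtration by $h(V)$, and in the associated graded complex we may replace $V$ by $V^{top}$.

For a weight $w$, let $N_w$ and $\Pi_w$ be its stabilizers. Let $\Sigma_w$ be the set of simple roots $\alpha$ of $H$ with $\langle w,\alpha^\vee\rangle<0$, and put
$$F_w=\{\xi\in P\ |\ w(\xi)\geqs\epsilon\}\ \cup\bigcup_{\alpha\in\Sigma_w}\{\xi\in P\ |\ \alpha(\xi)=0\}.$$
An irreducible representation of $N_\sigma$ having $w$ as a weight is induced from its $w$-weight space, which is irreducible for $N_\sigma\cap N_w$. If $|w|\leqs m$, it equals $V^{top}$ for some $V\in\Omega_\sigma$ exactly when $\sigma\not\subset F_w$. The associated graded complex is therefore
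$$\bigoplus_w C^*_{\Pi_w}(P,F_w;R_w),$$
where $w$ runs over representatives of the $\Pi$-orbits of weights of norm at most $m$. The summands are relative Bredon cochain complexes \cite{Br}. The coefficient system $R_w$ assigns to a subgroup of $\Pi_w$ the Grothendieck group of those representations of its preimage in $N$ on which $T_H$ acts by $w$.

\emph{Step 4: convexity.}
For $w=0$ the set $F_w$ is empty. This summand is a subcomplex of $\mathcal C$. Since $P$ is equivariantly contractible, its cohomology is $R(\Pi)$ in degree $0$, given by the constant cocycles.

Let $w\neq0$. We claim that $F_w$ is star-shaped about one of its $\Pi_w$-fixed points. Then $F_w\to P$ is an equivariant homotopy equivalence, the summand is acyclic, and the proof is complete.

Suppose first that $w<\epsilon$ on $P$. A dominant weight attains its maximum over $D\cap\mathfrak t_H$ on $P$. So by hypothesis $w$ is not dominant. Thus $F_w$ is a non-empty union of walls, and is star-shaped about $0$.

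Otherwise, let $\xi_w$ be the barycenter of the face of $P$ on which $w$ is largest. It is fixed by $\Pi_w$, and $w(\xi_w)\geqs\epsilon$. For $\alpha\in\Sigma_w$, the point
$$\tfrac12(\xi_w+s_\alpha\xi_w)=\xi_w-\tfrac12\alpha(\xi_w)\alpha^\vee$$
lies in $D$ by convexity. It lies in $C$ because the off-diagonal Cartan integers are non-positive. If $\alpha(\xi_w)>0$, then $w$ takes a larger value there than at $\xi_w$, which is impossible. So $\alpha(\xi_w)=0$. Each of the convex sets that make up $F_w$ therefore contains $\xi_w$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
For each $H$, the function $w\mapsto\max_{D\cap\mathfrak t_H}w$ is a norm, so it has a positive lower bound on the non-zero weights. There are finitely many conjugacy classes of stabilizers in $Y$. Hence for small $\epsilon$ they all satisfy the hypothesis of Proposition \ref{fiber}.

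The homomorphism $A_K(Y,\Omega^\orb)\to J(Y)$ is $C(Y/K)$-linear. The preimage in $\wt Y$ of an orbit $K/H$ is $K\times_H(D\cap\mathfrak h)$. So on the fiber at this orbit we get the map of Proposition \ref{fiber}. Now apply Lemma \ref{fiberwise}.
\end{proof}

\section{The Chamber Spectral Sequence}

Let $\Gamma$ be a finitely generated group. Put $Y=\hom(\Gamma,K)$ and $Y_I=\hom(\Gamma,L_I)$. The space $Y$ is a closed invariant subset of some $K^r$, so the previous section applies to it.

The torus $Z_I$ acts trivially on $Y_I$. So $A_{L_I}(Y_I)$ is a direct sum of algebras $A_{I,\gamma}$, indexed by the characters $\gamma$ of $Z_I$, and $\KU^*_{L_I}(Y_I)$ decomposes accordingly. Call $\gamma$ \emph{positive} if $\gamma(v_k)>0$ for all $k\notin I$. Let $\KU^*_{L_I}(Y_I)^+$ be the sum of the components with $\gamma$ positive. For $L_I=K$ this is the whole group.

\begin{thm}\label{ss}
There is a spectral sequence, concentrated in the columns $0\leqs q\leqs\ell$,
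$$E_1^{q,*}=\bigoplus_{|I|=\ell-q}\KU^*_{L_I}(\hom(\Gamma,L_I))^+\ \Longrightarrow\ \KU^{q+*}_\orb(\hom(\Gamma,K)).$$
The differential $d_1$ is the alternating sum of the restriction maps from $I$ to $I-\{k\}$, followed by projection onto the positive part. The edge map to column $0$ is the natural map to $\KU^*_K(Y)$. The spectral sequence is compatible with the characters of $Z$, and is natural for equivariant homeomorphisms of $Y$.
\end{thm}

\begin{proof}
Choose $\epsilon$ as in Theorem \ref{model}, and so small that $\nu(v_k)>0$ implies $\nu(v_k)\geqs\epsilon$ for all $\nu\in\Lambda$. Every character of $Z_I$ extends to $T$, so the same implication holds for these characters.

The projection to $D/K=\Delta$ makes $J(Y)$ a $C(\Delta)$-algebra. For $\xi\in\Delta_I$, we have $(\rho,\xi)\in\wt Y$ if and only if $\rho\in Y_I$. Let $J^q$ be the ideal of functions vanishing over all $\Delta_I$ of dimension less than $q$. Then
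\begin{equation}\label{graded}
J^q/J^{q+1}=\bigoplus_{|I|=\ell-q}\ \bigoplus_\gamma\ C_0(U_{I,\gamma})\otimes A_{I,\gamma},\qquad U_{I,\gamma}=\{\xi\in\Delta_I\ |\ \gamma(\xi)<\epsilon\}.
\end{equation}

If $\gamma$ is positive, then $U_{I,\gamma}$ misses the far face. It is then a non-empty open convex subset of $\mathrm{Lie}(Z_I)$, homeomorphic to $\R^q$. If $\gamma$ is not positive, then $U_{I,\gamma}$ meets the far face near some $v_k$. It is then the intersection of a bounded open convex set with a closed half-space whose boundary passes through that set. So it is homeomorphic to $\R^{q-1}\times[0,\infty)$, and contributes nothing to $K$-theory. This gives the $E_1$-page, and Theorem \ref{model} gives the abutment.

To identify $d_1$, let $A^\circ\subset A_K(\wt Y)$ and $J^\circ\subset J(Y)$ be the ideals of functions vanishing over the far face, and filter them in the same way. With the far face removed, both $\Delta_I$ and $U_{I,\gamma}$ become open convex $q$-cells, for every $\gamma$. So $J^\circ\to A^\circ$ is an isomorphism on $E_1$-pages, and both are equal to $\bigoplus_I\KU^*_{L_I}(Y_I)$. The map $J^\circ\to J(Y)$ induces the projection onto the positive part.

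Finally, the $K$-theory of $A^\circ$ is the compactly supported equivariant $K$-theory of an open subset of $\wt Y$. Let $I'=I-\{k\}$. The part of this subset over $\Delta_I\cup\Delta_{I'}$ is the product of an open cell with the open mapping cylinder of
$$K\times_{L_{I'}}Y_{I'}\longrightarrow K\times_{L_I}Y_I.$$
So the corresponding component of $d_1$ is the restriction map, multiplied by the incidence number of the two cells. The remaining assertions are clear from the construction.
\end{proof}

\section{Orbifold $K$-Theory for Free Groups}

We now take $\Gamma=\F_r$, so that $Y_I=L_I^r$. The input is the following theorem of Brylinski and Zhang; see \cite{Fo} for this description of the classes $dV$.

\begin{thm}[\cite{BZ}]\label{bz}
Let $L$ be a compact connected Lie group with torsion-free fundamental group, acting on itself by conjugation. For a representation $V$, let $dV\in\KU^1_L(L)$ be the class of the automorphism $(g,v)\mapsto(g,gv)$ of the bundle $L\times V$. Then $d$ is a derivation on $R(L)$, and it identifies $\KU_L^*(L)$ with the exterior algebra on the module of K\"ahler differentials of $R(L)$ over $\Z$.
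\end{thm}

Let $\chi_{I,k}\in R(L_I)$ be the irreducible representation with highest weight $\varpi_k$. For $k\notin I$ it is one-dimensional. The ring $R(L_I)$ is the polynomial ring on the $\chi_{I,k}$, with those for $k\notin I$ inverted \cite{St}. So $\KU^*_{L_I}(L_I)$ is a free $R(L_I)$-module. For a group $L$ as above, Hodgkin's K\"unneth theorem \cite{Ho2,Mc} says that $\KU^*_L$ takes products to tensor products over $R(L)$ when one factor is free. Hence $\KU^*_{L_I}(L_I^r)$ is the exterior algebra over $R(L_I)$ on the classes $d_j\chi_{I,k}$. Here $1\leqs j\leqs r$, and $d_j$ is the pullback of $d$ from the $j$-th factor. These classes are compatible with restriction to smaller Levi subgroups.

Let $S=(S_1,\dots,S_\ell)$ be a tuple of subsets of $\{1,\dots,r\}$. Let $\nu\in\Lambda$ satisfy
\begin{equation}\label{dominant}
a_k(\nu)\geqs|S_k|\quad\text{for all }k\in I.
\end{equation}
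Fix an order for the factors, and put
$$b_I(\nu,S)=\prod_k\chi_{I,k}^{\,a_k(\nu)-|S_k|}\ \prod_k\prod_{j\in S_k}d_j\chi_{I,k}.$$
These elements form a $\Z$-basis of $\KU^*_{L_I}(L_I^r)$. We call $\nu$ the \emph{weight} of $b_I(\nu,S)$. Both $\chi_{I,k}$ and $d_j\chi_{I,k}$ have central character $\varpi_k$, so $b_I(\nu,S)$ has central character $\nu$. The positive part is thus spanned by the basis elements that satisfy
\begin{equation}\label{positive}
c_k(\nu)>0\quad\text{for all }k\notin I.
\end{equation}

\begin{lem}\label{triangular}
Let $I'\subset I$. The restriction of $b_I(\nu,S)$ is $b_{I'}(\nu,S)$ plus an integral combination of basis elements whose weights have height less than $\hgt(\nu)$.
\end{lem}
\begin{proof}
For $k\notin I$, the character $\chi_{I,k}$ restricts to $\chi_{I',k}$. For $k\in I$, all $T$-weights of the difference $\chi_{I,k}-\chi_{I',k}$ lie strictly below $\varpi_k$ in the dominance order. Subtracting leading terms, we can write this difference as an integral combination of monomials in the $\chi_{I',i}$ whose weights have smaller height than $\varpi_k$. Applying $d_j$ to a monomial gives a combination of basis elements of the same weight. Weights add under multiplication, and the lemma follows.
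\end{proof}

\begin{lem}\label{cone}
Suppose that $a_k(\nu)\geqs0$ for $k\in I$, and that $c_k(\nu)>0$ for $k\notin I$. Then either $\nu=0$, or $c_k(\nu)>0$ for all $k$.
\end{lem}
\begin{proof}
The inverse of the Cartan matrix of a connected Dynkin diagram has positive entries. This settles the case $I=\{1,\dots,\ell\}$. Otherwise, put $\nu'=\sum_{k\in I}c_k(\nu)\alpha_k$. For $k\in I$ we have $\langle\nu',\alpha_k^\vee\rangle\geqs a_k(\nu)\geqs0$, and the first inequality is strict if $k$ is joined to a node outside $I$. Every connected component of $I$ contains such a node $k$. Applying the same fact to each component gives $c_k(\nu)>0$ for all $k\in I$.
\end{proof}

Let $\wt{\KU}{}^*_\orb(K^r)$ be the kernel of the map $\KU^*_\orb(K^r)\to\KU^*_K(K^r)$.

\begin{thm}\label{basis}
Let $K$ be simple and simply connected, of rank $\ell$, and let $r\geqs1$. Then
$$\KU^*_\orb(K^r)=\Z\cdot1\oplus\wt{\KU}{}^*_\orb(K^r),$$
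and the second summand is the image of the edge map from $\KU_T^{*-\ell}(T^r)^+$. It is a free abelian group of finite rank. A basis is given by the images of the elements $b_\emptyset(\nu,S)$ such that
\begin{equation}\label{index}
c_k(\nu)>0\quad\text{and}\quad|S_k|>a_k(\nu)\qquad\text{for all }k.
\end{equation}
The class indexed by $(\nu,S)$ has degree $\ell+\sum_k|S_k|$ and central character $\nu|_Z$.
\end{thm}

\begin{proof}
The complex $E_1$ of Theorem \ref{ss} has as a basis the elements $b_I(\nu,S)$ satisfying \eqref{dominant} and \eqref{positive}. Apply Lemma \ref{cone}. If $\nu=0$, then $I=\{1,\dots,\ell\}$ and all $S_k$ are empty, so the element is $1\in\KU^0_K(K^r)$. This element is a permanent cycle, since it comes from $\KU^0(K^r/K)$. For every other basis element, all $c_k(\nu)$ are positive. These elements span a complementary subcomplex $E_1'$.

Filter $E_1'$ by the height of $\nu$. The heights are positive and lie in $|Z|^{-1}\Z$, and by Lemma \ref{triangular} we get an exhaustive filtration by subcomplexes. The same lemma shows that the associated graded complex is a direct sum over the pairs $(\nu,S)$ with all $c_k(\nu)>0$.

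For such a pair, condition \eqref{positive} holds for every $I$. So the summand has one generator for each subset $I$ of
$$I_0=\{k\ |\ a_k(\nu)\geqs|S_k|\},$$
and its differential is the alternating sum of the maps $I\mapsto I-\{k\}$. This is a tensor product of $|I_0|$ copies of the complex $\Z\xrightarrow{\pm1}\Z$. It is acyclic unless $I_0$ is empty. In that case \eqref{index} holds, and the summand is one copy of $\Z$ in column $\ell$.

By induction on the height and passage to the direct limit, the cohomology of $E_1'$ is concentrated in column $\ell$ and is free on the stated elements. The only other class on the $E_2$-page is $1$. So the spectral sequence collapses, and the decomposition follows.

Finally, \eqref{index} implies that $(r-1)\sum\varpi_k-\nu$ is dominant. This bounds each $c_k(\nu)$ from above, so the rank is finite.
\end{proof}

\begin{rem}
Put $\lambda=\sum_k|S_k|\varpi_k$. Condition \eqref{index} says that $\lambda-\nu$ is a regular dominant weight lying in the interior of the convex hull of the Weyl group orbit of $\lambda$.
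\end{rem}

\begin{cor}\label{structure}
In the setting of Theorem \ref{basis}:
\begin{enumerate}
\item The group $\hom(\F_r,Z)$, acting on $K^r$ by multiplication, acts trivially on $\KU^*_\orb(K^r)$. The group $\mathrm{Aut}(\F_r)$ acts through $\GL_r(\Z)$.
\item Every reduced class in $\KU^*(K^r/K)$ annihilates $\wt{\KU}{}^*_\orb(K^r)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The summand $\wt{\KU}{}^*_\orb(K^r)$ is a natural quotient of a submodule of $\KU^*(T^r)\otimes R(T)$. Translations of $T^r$ are homotopic to the identity, and $\mathrm{Aut}(\F_r)$ acts on $T^r$ through $\GL_r(\Z)$.

(2) All the algebras in the proof of Theorem \ref{ss} are $C(K^r/K)$-algebras, so their $K$-groups are naturally modules over $\KU^*(K^r/K)$. By Theorem \ref{basis}, a reduced class $x$ maps to zero in $\KU^*_K(K^r)$, and hence in $\KU^*(T^r)$. By \eqref{graded}, the algebra $C(K^r/K)$ acts on the ideal $J^\ell$ through $C(T^r)$. So $x$ annihilates $\KU_*(J^\ell)$, which maps onto $\wt{\KU}{}^*_\orb(K^r)$.
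\end{proof}

\section{Ordinary $K$-Theory at Good Primes}

To pass from orbifold to ordinary $K$-theory, we need to control the component groups of stabilizers. The next lemma is standard. It reflects the fact, central to \cite{GLR}, that in a simply connected group bad representations come from Borel--de Siebenthal subgroups.

\begin{lem}\label{good}
For every $\rho\in K^r$, the order of $\pi_0(K_\rho/Z)$ is a product of bad primes.
\end{lem}
\begin{proof}
Suppose that a good prime $p$ divides this order. Every component of $K_\rho$ contains an element of finite order. So there is an element $g\in K_\rho$, of order a power of $p$, whose image in $\pi_0(K_\rho/Z)$ is non-trivial. We may assume $g\in T$.

Since $K$ is simply connected, the centralizer $L$ of $g$ is connected. Its root system is $\Phi_g=\{\alpha\in\Phi\ |\ \alpha(g)=1\}$, where $\Phi$ is the root system of $K$ and roots are viewed as characters of $T$. Since $p$ is good, $\Z\Phi/\Z\Phi_g$ has no $p$-torsion \cite[Chapter I, Section 4]{SS}. So if a root $\beta$ lies in $\Q\Phi_g$, then $m\beta\in\Z\Phi_g$ for some $m$ prime to $p$, and hence $\beta(g)=1$. Thus $\Phi_g=\Phi\cap\Q\Phi_g$, and $L$ is conjugate to some $L_I$.

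The simple roots are a basis for the character lattice of $T/Z$, so $Z(L)/Z$ is connected. Now $\rho$ takes values in $L$, so $g\in Z(L)\subset K_\rho$. Therefore $g$ maps into the identity component of $K_\rho/Z$, a contradiction.
\end{proof}

\begin{prop}\label{inject}
Let $Y$ be a finite $K$-CW complex on which $Z$ acts trivially. Let $M$ be a positive integer divisible by the order of every $\pi_0(K_y/Z)$. Then the kernel of $\KU^*(Y/K)\to\KU^*_\orb(Y)$ is annihilated by a power of $M$.
\end{prop}
\begin{proof}
Let $\mathcal S$ be the set of closed subgroups $F\supset Z$ with $F/Z$ connected. We construct a $K$-CW complex $Y'$ with stabilizers in $\mathcal S$, and an equivariant map $\varphi:Y'\to Y$, such that:
\begin{enumerate}
\item[(a)] $\varphi$ is a weak equivalence on $F$-fixed sets for every $F\in\mathcal S$;
\item[(b)] $Y'/K\to Y/K$ is an isomorphism on homology with coefficients in $\Z[1/M]$.
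\end{enumerate}

For an orbit $K/H$ of $Y$, put $\Pi=\pi_0(H/Z)$ and take $E_H=K\times_HE\Pi$. Its stabilizers are conjugate to $ZH^0$. A member of $\mathcal S$ contained in $H$ acts trivially on $E\Pi$. So $E_H^F\to(K/H)^F$ is a bundle with contractible fibers, which gives (a). Property (b) holds because $E_H/K=B\Pi$.

Now suppose that $Y$ is obtained from $Y_0$ by attaching a cell $K/H\times D^m$, and that $Y_0'\to Y_0$ has been constructed. By (a) and equivariant obstruction theory \cite[Chapter II]{tD}, the composite
$$E_H\times S^{m-1}\longrightarrow K/H\times S^{m-1}\longrightarrow Y_0$$
lifts up to equivariant homotopy to a cellular map into $Y_0'$. Attach $E_H\times D^m$ along the lift, and use the homotopy to extend $\varphi$. The result is a map of homotopy pushouts, so (a) and (b) persist.

By (b), the map $Y'/K\to Y/K$ becomes a stable equivalence after inverting $M$. Since $Y/K$ is a finite complex, there are a finite $K$-subcomplex $Y''\subset Y'$ and a stable map $s:(Y/K)_+\to(Y''/K)_+$ such that $\varphi s$ is multiplication by a power $M^j$.

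Suppose $x\in\KU^*(Y/K)$ vanishes in $\KU^*_\orb(Y)$. Then $\varphi^*x$ vanishes in $\KU^*_\orb(Y'')$. By Lemma \ref{connected} it vanishes in $\KU^*(Y''/K)$. Hence $M^jx=s^*\varphi^*x=0$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a connected reductive complex group, and let $r\geqs1$. If the prime $p$ is good for $G$ and does not divide $|\pi_1(DG)|$, then $\KU^*(\X_r(G))$ has no $p$-torsion. In particular, $\KU^*(\X_r(G))$ is torsion-free if $G$ is a CI group.
\end{thm}

\begin{proof}
Let $K$ be a maximal compact subgroup of $G$. We localize all groups at $p$.

If $K$ is simple and simply connected, then Lemma \ref{good} and Proposition \ref{inject} embed $\KU^*(\X_r(K))$ in $\KU^*_\orb(K^r)$. So it is free by Theorem \ref{basis}, and $Z(K)^r$ acts trivially on it by Corollary \ref{structure}. If $K$ is semisimple and simply connected, then $\X_r(K)$ is the product of the character varieties of the simple factors. The same two conclusions follow from the K\"unneth theorem.

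Next suppose only that the derived group $DK$ is simply connected. Let $T_0$ be the identity component of the center of $K$, and put $F=DK\cap T_0$. Then
$$\X_r(K)=\X_r(DK)\times_{F^r}T_0^r$$
is a fiber bundle over the torus $(T_0/F)^r$, with fiber $\X_r(DK)$. The monodromy acts trivially on the $K$-theory of the fiber. So the $K$-theory spectral sequence of the bundle has a free $E_2$-page. Pullback to the finite cover $T_0^r$ is injective on this page and makes the bundle trivial. The spectral sequence of a trivial bundle over a torus collapses, and hence so does ours. Thus $\KU^*(\X_r(K))$ is free.

In general, $\pi_1(DK)$ is the torsion subgroup of $\pi_1(K)$. A complement to it determines a finite cover $K'\to K$ with $DK'$ simply connected and with kernel $F'\cong\pi_1(DK)$. We have $\X_r(K)=\X_r(K')/(F')^r$. Since $p$ does not divide $|F'|$, the group $\KU^*(\X_r(K))$ is the subgroup of invariants in $\KU^*(\X_r(K'))$. So it is torsion-free.

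If $G$ is CI, then $DG$ is a product of special linear groups \cite[Section 8]{GLR}, and every prime satisfies the hypothesis.
\end{proof}

\section{Special Linear Groups}

In this section $K=\SU(n)$ with $n\geqs2$. There are no bad primes, so every $K_\rho/Z$ is connected by Lemma \ref{good}.

\begin{thm}\label{sln}
Let $n\geqs2$ and $r\geqs1$. The reduced $K$-theory of $\X_r(\SL_n(\C))$ is free abelian, and the product of any two of its elements is zero. It has a basis indexed by the pairs $(\nu,S)$ of Theorem \ref{basis} with $\nu$ in the root lattice. Its ranks in even and odd degree are the sums of the even and odd coefficients of the polynomial
$$t^{n-1}\sum_{c_1,\dots,c_{n-1}\geqs1}\ \prod_{k=1}^{n-1}\ \sum_{j>2c_k-c_{k-1}-c_{k+1}}\binom rj t^j,$$
where $c_0=c_n=0$, and $j$ ranges over non-negative integers.
\end{thm}
\begin{proof}
By Lemma \ref{connected}, we have $\KU^*(K^r/K)=\KU^*_\orb(K^r)_1$. A weight is trivial on $Z$ exactly when it lies in the root lattice, and in type $A$ we have $a_k=2c_k-c_{k-1}-c_{k+1}$. Now apply Theorem \ref{basis} and Corollary \ref{structure}.
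\end{proof}

\begin{exam}
For $n=3$ and $r=3$, only $c=(1,1)$ and $c=(2,2)$ contribute, and the polynomial is $t^2\big((3t^2+t^3)^2+t^6\big)$. For $n=4$ and $r=2$, only $c=(1,1,1)$ contributes. For $n=5$ and $r=2$, the contributions come from $(1,1,1,1)$, $(1,2,2,1)$ and $(2,3,3,2)$. Table \ref{ranks} lists the unreduced groups in these and some smaller cases.

\begin{table}[!ht]
\begin{tabular}{c||c|c|c|c|c|c|c}
$(n,r)$&$(2,2)$&$(2,3)$&$(2,4)$&$(3,2)$&$(3,3)$&$(4,2)$&$(5,2)$\\ \hline\hline
$\KU^0$&$\Z$&$\Z^2$&$\Z^5$&$\Z^2$&$\Z^{12}$&$\Z^3$&$\Z^{12}$\\ \hline
$\KU^1$&$0$&$0$&$\Z$&$0$&$\Z^6$&$\Z$&$\Z^8$
\end{tabular}
\medskip
\caption{The $K$-theory of $\X_r(\SL_n(\C))$.}\label{ranks}
\end{table}

The cases $(2,3)$ and $(3,2)$ agree with the homotopy types $S^6$ and $S^8$ found in \cite{FL}. In each column the Euler characteristic is $\phi(n)n^{r-2}$, where $\phi$ is Euler's function, as required by \cite{MR,FNZ}.
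\end{exam}

The other central characters also have a geometric meaning. Let $U\subset K^r/K$ be the irreducible locus. It is a manifold, and it carries a principal $K/Z$-bundle. Together with this bundle, a character $\theta$ of $Z$ defines a twisting of $K$-theory on $U$.

\begin{cor}
If $\theta$ is faithful, then the compactly supported $\theta$-twisted $K$-theory of $U$ is free abelian. It has a basis indexed by the pairs $(\nu,S)$ of Theorem \ref{basis} with $\nu|_Z=\theta$.
\end{cor}
\begin{proof}
If $\rho$ preserves a subspace of dimension $0<a<n$, then $K_\rho^0$ contains a conjugate of the circle $z\mapsto\mathrm{diag}(z^{n-a}I_a,z^{-a}I_{n-a})$. At $z=e^{2\pi i/n}$ this gives a non-trivial element of $Z$. So the $\theta$-summand of $A_K(K^r,\Omega^\orb)$ vanishes over the reducible locus. Over $U$ all stabilizers equal $Z$, and this summand is the continuous-trace algebra that defines the twisted theory.
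\end{proof}

We end by showing that Theorem \ref{main} fails for ordinary homology. The argument uses the approximation of the smooth locus by a homotopy orbit space from \cite[Section 7]{GLR}.

\begin{prop}\label{homology}
Suppose $(r-1)(n-1)\geqs3$, and put $d=(r-1)(n^2-1)$. Then $H_{d-3}(\X_r(\SL_n(\C));\Z)$ has a direct summand $\Z/n$.
\end{prop}
\begin{proof}
The reducible locus of $K^r$ is the union of the images of the manifolds $K\times_LL^r$, where $L=\mathrm S(\mathrm U(a)\times\mathrm U(n-a))$ and $0<a<n$. Its real codimension is at least $2(r-1)(n-1)\geqs6$. So the inclusion of the irreducible locus in $K^r$ is $5$-connected, and $H^3(U;\Z)$ is the third cohomology group of the homotopy orbit space of $K/Z$ acting on $K^r$. The trivial representation is a fixed point. Hence this group has $H^3(B\mathrm{PU}(n);\Z)=\Z/n$ as a direct summand.

The manifold $U$ is orientable of dimension $d$. Its complement in $K^r/K$ is covered by the images of the spaces $L^r/L$, which have dimension $(r-1)\dim L+1\leqs d-5$. Poincar\'e--Lefschetz duality now gives
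$$H_{d-3}(K^r/K)\cong H_{d-3}(K^r/K,\,K^r/K-U)\cong H^3(U).\qedhere$$
\end{proof}

\end{document}
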